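\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}

\def\C{{\mathbb{C}}}
\def\A{{\mathbb{A}}}
\def\PP{{\mathbb{P}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\O{{\mathcal{O}}}
\def\cH{{\mathcal{H}}}
\def\cG{{\mathcal{G}}}
\def\cE{{\mathcal{E}}}
\def\cF{{\mathcal{F}}}
\def\cV{{\mathcal{V}}}
\def\cP{{\mathcal{P}}}
\def\cB{{\mathcal{B}}}
\def\fX{{\mathfrak{X}}}
\def\sv{{\mathsf{v}}}
\def\sw{{\mathsf{w}}}
\def\st{{\mathsf{t}}}
\def\sz{{\mathsf{z}}}
\def\sF{{\mathsf{F}}}
\def\qm{{\mathsf{QM}}}
\def\dd{{\boldsymbol d}}
\def\vss{{\widehat{\O}_{\rm vir}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
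\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Categorified vertex for Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex function of a Nakajima quiver variety records Euler characteristics of line bundles on derived spaces of quasimaps. We study the individual cohomology groups of these line bundles. For any quiver and any generic stability condition, we prove that a reflection functor changes these groups only by a tensor factor, made of differential forms on symmetric powers of the affine line.

As a consequence, we compute all the cohomology groups for every zero-dimensional quiver variety. The answer is a tensor product of Fock spaces indexed by real roots. It lifts the 3d mirror symmetry formula for these varieties from characters to vector spaces.
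\end{abstract}

\section{Introduction}
Let $X$ be a Nakajima quiver variety, and let $\qm^{\dd}$ be the space of degree $\dd$ quasimaps from $\PP^1$ to $X$ which are nonsingular at infinity. The bare vertex function of $X$, see Section 7 of \cite{O}, is the generating series of Euler characteristics of the symmetrized virtual structure sheaves $\vss$ on these spaces. For the zero-dimensional $A_\infty$ quiver variety $X_\lambda$ of a partition $\lambda$, Dinkins and Smirnov \cite{DS1} showed that it is a product of $q$-binomial series, whose arguments are weights of the 3d mirror $T^*\C^{|\lambda|}$. In \cite{DS2} they inserted descendants, and they deduced a formula for all other stability conditions from a conjecture. They also pointed out that the vertex function depends on how $X$ is presented as a quotient.

These series are characters of spaces of states of a gauge theory, and the dualities behind the formulas are expected to be isomorphisms of those spaces. In this paper we work with the spaces themselves. The derived enhancement of $\qm^{\dd}$ carries a line bundle representing $\vss$, and we put
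$$
\cH(X)=\bigoplus_{\dd} R\ev_{\infty *}(\vss)\, \sz^{\dd}.
$$
We call this complex of sheaves on $X$ the categorified vertex. The simplest example is the Fock space
$$
\sF(\sz)=\bigoplus_{e\ge 0}\Gamma(\Sym^e\A^1,\Omega^\bullet)\,\sz^e,
$$
with gradings given in Section 2.3. Its character is the $q$-binomial series.

Our main result, Theorem \ref{refl}, describes how $\cH(X)$ depends on the presentation. The reflection functor at a loop-free vertex $k$ identifies $X$ with a quiver variety $X'$ having other dimension and stability data. The quasimap spaces of $X$ and $X'$ are not isomorphic in general. We prove that if the dimension at $k$ drops by $m\geq 0$, then
\begin{equation}\label{i1}
\cH(X)\;\cong\; s_k\cH(X')\otimes\bigotimes_{j=1}^{m}\sF\big(\st^{2j-m-1}\sz_k^{\pm1}\big)
\end{equation}
in the equivariant derived category of $X$. Here $s_k$ reflects the degrees and $\st$ is a shift of gradings. The quiver is arbitrary, $X$ may have any dimension, and descendants may be inserted at all other vertices.

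If $X$ is zero-dimensional, repeated use of (\ref{i1}) removes the whole gauge group. We obtain in Theorem \ref{zero}
\begin{equation}\label{i2}
\bigoplus_{\dd}H^*(\qm^{\dd},\vss)\,\sz^{\dd}\;\cong\;\bigotimes_{\beta}\bigotimes_{j=1}^{m_\beta}\sF\big(\st^{2j-m_\beta-1}\sz^{\pm\beta}\big),
\end{equation}
where $\beta$ runs over an explicit finite set of real roots and the signs are given by the stability condition. For $X_\lambda$ there is one factor for each box. In general the groups in (\ref{i2}) contain more information than the vertex function, in which infinitely many classes can cancel, see Section 5.3.

Earlier results in this direction concern Euler characteristics. For the quiver with one vertex, the character of (\ref{i1}) is the Kajihara--Noumi transformation \cite{KN}, which was related to wall-crossing in \cite{HYY,OS}. In physics it reflects the duality of ``ugly'' and ``bad'' theories \cite{GW,Ya}. The character of (\ref{i2}) for the positive stability condition is Conjecture 1.5 of \cite{DKL}. It was proved in type $A$ in \cite{DS1,BD} and for minuscule framings in type $D$ in \cite{DJ}. A proof in types $ADE$ by Nakajima, Okounkov and Zhou is reported in \cite{DKL}. At the level of vector spaces, dualities of abelian theories were tested in \cite{BF}. The vanishing cycle cohomology of quasimap spaces, studied in \cite{BT}, is a different invariant.

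The proof, in Section 4, uses Hodge theory. The part of a quasimap at the vertex $k$ is a point of a shifted cotangent bundle of a relative Quot scheme, of the kind used by Laumon \cite{La2} for Eisenstein series. We show that it contributes to $\cH(X)$ the associated graded of a pure complex of Hodge modules. By purity, an elementary identity in the Grothendieck ring of varieties then gives an isomorphism of sheaves on a stack of Higgs bundles. The rest of the quiver, including the stability condition, enters only by base change. Differential forms on Laumon spaces were related to Macdonald theory in \cite{BFS}, and Hodge modules were used in a similar way for twisted Hodge groups of Hilbert schemes in \cite{Fu}.

The isomorphisms that we construct depend on choices. We do not treat descendants at the reflected vertex, and we do not prove a categorified mirror symmetry for $X$ of positive dimension.

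\section{Quasimaps and the Categorified Vertex}
\subsection{}
Let $Q$ be a finite quiver with vertex set $I$. Loops and multiple edges are allowed. Let $\alpha_i$ be the basis of $\mathbb Z^I$ and let $(\ ,\ )$ be the symmetric Cartan form. A loop-free vertex $k$ defines the reflection $s_k(u)=u-(u,\alpha_k)\alpha_k$, which also acts on covectors by duality. The real roots are the images of the loop-free $\alpha_k$ under the group generated by these reflections. Recall that $s_k$ permutes the positive real roots other than $\alpha_k$.

Fix $\sv,\sw\in\N^I$ and define a covector $\nu$ by
$$
\nu\cdot u=\sw\cdot u-(\sv,u),\qquad \nu_i=\nu\cdot\alpha_i .
$$
Let $G=\prod_i GL(V_i)$ with $\dim V_i=\sv_i$, and let $Rep$ be the space of framed representations of $Q$. Let $\mathsf A$ be the torus that scales the edges and the framings, and put $\mathsf T=\mathsf A\times\C^\times_\hbar$. We pass to double covers of tori when square roots are needed. The moment map is
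$$
\mu:\hbar^{-1/2}(Rep\oplus Rep^*)\to\hbar^{-1}\mathfrak g .
$$
Let $\fX=[\mu^{-1}(0)/G]$, where $\mu^{-1}(0)$ is the derived fiber. The orientation of $Q$ defines the polarization $T^{1/2}=\hbar^{-1/2}Rep-\mathfrak g$.

Let $\theta\in\mathbb R^I$. A point of $\fX$ is stable if the following hold for invariant graded subspaces $S\subset V$:
\begin{itemize}
\item $\theta\cdot\dim S>0$ if $S\ne0$ is killed by the maps to the framing,
\item $\theta\cdot\dim V/S<0$ if $S\ne V$ contains the image of the framing.
\end{itemize}
We assume that $\theta$ is generic, meaning that its coordinates are linearly independent over $\Q$. Any condition without strictly semistable points can be perturbed to a generic one with the same stable locus. The stable locus $X\subset\fX$ is the Nakajima variety. We assume that it is nonempty. It is smooth, and
\begin{equation}\label{dim}
\dim X=\sw\cdot\sv+\nu\cdot\sv .
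\end{equation}

\subsection{}
Let $x$ be the coordinate on $\A^1=\PP^1\setminus\infty$. The torus $\C^\times_q$ acts with weight $q$ on $T_0\PP^1$. Let $D=2\infty$. The form $dx$ gives an equivariant isomorphism
\begin{equation}\label{K}
K_{\PP^1}\cong q^{-1}\O(-D).
\end{equation}
We put $\kappa=q/\hbar$.

Let $\qm^{\dd}=\qm^{\dd}(X)$ be the open part of the derived mapping stack $\Map(\PP^1,\fX)$ on which $f(\infty)\in X$ and the bundles $\cV_i=f^*V_i$ have degrees $d_i$. Its truncation is the usual space of quasimaps nonsingular at $\infty$, and its tangent complex is the usual obstruction theory. By \cite{CKM}, it is of finite type, and it is empty unless $\theta\cdot\dd\geq0$.

Let $\mathcal T=R\Gamma(\PP^1,f^*T^{1/2}(-\infty))$, and let $h(\dd)$ be its rank, which is linear in $\dd$. By (\ref{K}) and Serre duality, the virtual tangent bundle of $\ev_\infty:\qm^{\dd}\to X$ is $\mathcal T-\kappa\mathcal T^*$. The line bundle
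\begin{equation}\label{Ovir}
\vss=(\det\mathcal T)^{-1}\otimes\kappa^{h(\dd)/2}
\end{equation}
on the derived space $\qm^{\dd}$ is therefore a square root of the relative virtual canonical bundle. Reversing an arrow replaces a summand $\mathcal T_1$ of $\mathcal T$ by $\kappa\mathcal T_1^*[-1]$. So $\vss$ does not depend on the orientation of the edges or of the framing arrows.

\begin{Definition}
Let $\tau$ be a finite-dimensional representation of $G$. The categorified vertex with descendant $\tau$ is
$$
\cH^{(\tau)}(X)=\bigoplus_{\dd}\cH^{(\tau)}_{\dd}(X)\,\sz^{\dd},\qquad \cH^{(\tau)}_{\dd}(X)=R\ev_{\infty*}\big(\vss\otimes\ev_0^*\tau\big).
$$
Each $\cH^{(\tau)}_{\dd}(X)$ is an object of the $\mathsf T\times\C^\times_q$-equivariant derived category of quasi-coherent sheaves on $X$, and $\sz^{\dd}$ marks the degree. We omit $\tau$ when it is trivial.
\end{Definition}

Each $\C_q^\times$-weight component of $\cH^{(\tau)}_{\dd}(X)$ is a bounded coherent complex. To see this, choose semi-invariants of one weight that cut out the unstable locus, and evaluate them on a quasimap. The space of all quasimaps is proper over the affine quotient \cite{CKM}. So we obtain a proper map from $\qm^{\dd}$ to a vector bundle over $X$ whose $\C^\times_q$-weights are positive, which gives the claim. By localization, the bare vertex function, with coefficients expanded in $q^{-1}$, is
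\begin{equation}\label{V}
{\bf V}^{(\tau)}(z)=\sum_{\dd}\,(-\kappa^{1/2})^{-h(\dd)}\,\big[\cH^{(\tau)}_{\dd}(X)\big]\,z^{\dd}.
\end{equation}
The prefactor is chosen to match the normalization of \cite{DS2}. Other normalizations in the literature differ by a constant and by a rescaling of the $z_i$.

\subsection{}
Let $\st=\kappa^{1/2}[-1]$, a one-dimensional space in cohomological degree one. Let $\A^{(e)}=\Sym^e\A^1$ be the space of monic polynomials of degree $e$. For a monomial $u$ in $\st$ and the $\sz_i$, define
$$
F_e=\bigoplus_{j=0}^e\Gamma(\A^{(e)},\Omega^j)\,\kappa^{j-e/2}\,[e-j],\qquad \sF(u)=\bigoplus_{e\geq0}F_e\otimes u^e .
$$
The coordinates on $\A^{(e)}$ have weights $q^{-1},\dots,q^{-e}$. Hence
\begin{equation}\label{chF}
\chi(F_e)=(-\kappa^{1/2})^{e}\prod_{i=1}^e\frac{1-\hbar q^{i-1}}{1-q^i},\qquad
\chi(\sF(u))=\frac{\varphi(\hbar y)}{\varphi(y)},
\end{equation}
where $y=-\kappa^{1/2}\chi(u)$ and $\varphi(y)=\prod_{i\ge0}(1-yq^i)$.

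\section{Categorified Vertex and Reflections}
\subsection{}
We recall the reflection functors \cite{Ma,Na}. Fix a loop-free vertex $k$. Let $E$ be the sum of the targets of all arrows leaving $k$ in the framed double quiver, with their $\mathsf T$-weights, and let $n=\dim E$. The arrows at $k$ combine to maps
$$
a:V_k\to E,\qquad b:E\to\hbar^{-1}V_k .
$$
With a suitable choice of signs, the moment map equation at $k$ is $ba=0$. The other equations involve $a$ and $b$ only through $\phi=ab$.

Let $\sv'$ be obtained from $\sv$ by replacing $\sv_k$ with $\sv'_k=n-\sv_k=\sv_k+\nu_k$, and let $\theta'=s_k\theta$. Then $\nu'=s_k\nu$. We mark all objects attached to $(\sv',\sw,\theta')$ by primes. Giving an injective $a$, or a surjective $b'$, amounts to giving a subspace $F\subset E$ of dimension $\sv_k$. In both cases the remaining datum at $k$ is $\phi\in\hbar^{-1}\Hom(E/F,F)$. This identifies two open substacks:
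\begin{equation}\label{open}
\fX\supset\{a\text{ is injective}\}=\{b'\text{ is surjective}\}\subset\fX' .
\end{equation}

\begin{Lemma}[\cite{Ma,Na}]\label{maf}
If $\theta_k<0$, then $X$ and $X'$ lie in (\ref{open}) and coincide.
\end{Lemma}
\begin{proof}
We include the argument, since $Q$ may have loops. Regard the framing as one more vertex of dimension one, and extend $\theta$ so that it vanishes on the full dimension vector. Stability then says that $\theta$ is positive on nonzero proper subrepresentations. This forces $a$ to be injective, and similarly $b'$ to be surjective.

Fix subspaces at the vertices other than $k$, invariant under the arrows that do not meet $k$. They define a subspace $E_1\subset E$. On either side, they extend to a subrepresentation if and only if $\phi E_1\subset E_1$. The extension that minimizes $\theta$ is $a^{-1}(E_1)$, and the one that minimizes $\theta'$ is $b'(E_1)$. Their dimensions add up to $\dim E_1$, so the two minima are equal. If the fixed subspaces are all zero or all full, the minimizers are the zero or the full representations. So the two stability conditions agree.
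\end{proof}

If $\theta_k>0$ the lemma applies with $X$ and $X'$ exchanged. In both cases we identify $X=X'$. For a graded object $\cH$ and an element $s$ of the Weyl group, let $s\cH$ be obtained by replacing $\sz^{\dd}$ with $\sz^{s\dd}$.

\begin{Theorem}\label{refl}
Suppose that $m=\sv_k-\sv_k'\geq0$, and let $\epsilon=\pm1$ be the sign of $\theta_k$. For every representation $\tau$ of $\prod_{i\neq k}GL(V_i)$ there is an equivariant isomorphism
$$
\cH^{(\tau)}(X)\;\cong\;s_k\cH^{(\tau)}(X')\otimes\bigotimes_{j=1}^m\sF\big(\st^{2j-m-1}\sz_k^{\epsilon}\big).
$$
\end{Theorem}

In a given degree $\dd$, the right side involves the spaces $\qm^{\dd'}(X')$ with $\dd'=s_k(\dd-\epsilon e\alpha_k)$ and $e\geq0$. Since $\theta'\cdot\dd'=\theta\cdot\dd-e|\theta_k|$, only finitely many of them are nonempty. If $\sv_k<\sv'_k$, the theorem applies with $X$ and $X'$ exchanged.

\subsection{}
We first draw the consequences of Theorem \ref{refl} and prove it in Section 4. For $J\subset I$, let $\Phi_J(\nu)$ be the set of positive real roots $\beta$ supported on $J$ such that
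$$
m_\beta:=-\nu\cdot\beta>0 .
$$
Let $\epsilon_\beta$ be the sign of $\theta\cdot\beta$.

\begin{Theorem}\label{dom}
The set $\Phi_J(\nu)$ is finite. There is a product $s$ of reflections at vertices of $J$ such that $s\nu$ is nonnegative on $J$ and the following holds. Let $X^s\cong X$ be the quiver variety with weight $s\nu$ and stability condition $s\theta$. For every representation $\tau$ of $\prod_{i\notin J}GL(V_i)$,
$$
\cH^{(\tau)}(X)\;\cong\;s^{-1}\cH^{(\tau)}(X^s)\otimes\bigotimes_{\beta\in\Phi_J(\nu)}\bigotimes_{j=1}^{m_\beta}\sF\big(\st^{2j-m_\beta-1}\sz^{\epsilon_\beta\beta}\big).
$$
\end{Theorem}
\begin{proof}
We use induction on $\sum_i\sv_i$. If $\nu$ is nonnegative on $J$, then $\Phi_J(\nu)$ is empty and we take $s=1$. Otherwise choose $k\in J$ with $\nu_k<0$. It has no loops, since at a vertex with a loop $(\sv,\alpha_k)\leq0$. Apply Theorem \ref{refl} with $m=-\nu_k$, and then the induction hypothesis to $X'$. We have
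$$
\Phi_J(\nu)=\{\alpha_k\}\sqcup s_k\Phi_J(\nu'),\qquad \nu\cdot s_k\beta=\nu'\cdot\beta,\qquad\theta\cdot s_k\beta=\theta'\cdot\beta ,
$$
so the factors are the stated ones.
\end{proof}

For $J=I$, the theorem reduces the categorified vertex of any quiver variety to that of a presentation with dominant weight.

\begin{Theorem}\label{zero}
Let $X$ be a zero-dimensional Nakajima variety, for any quiver and any generic $\theta$. There is an isomorphism of graded representations of $\mathsf T\times\C^\times_q$
$$
\bigoplus_{\dd}H^*(\qm^{\dd},\vss)\,\sz^{\dd}\;\cong\;\bigotimes_{\beta\in\Phi_I(\nu)}\bigotimes_{j=1}^{m_\beta}\sF\big(\st^{2j-m_\beta-1}\sz^{\epsilon_\beta\beta}\big).
$$
\end{Theorem}
\begin{proof}
By Theorem \ref{dom} we may assume that $\nu$ is nonnegative. Then (\ref{dim}) gives $\sw\cdot\sv=0$, so all maps to and from the framing vanish. If $V\neq0$, stability applied to $S=V$ and to $S=0$ gives both $\theta\cdot\sv>0$ and $\theta\cdot\sv<0$. Hence $V=0$. The only quasimap space is then a reduced point in degree zero, and $\cH(X)=\C$.
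\end{proof}

\begin{Note}
An isolated fixed point $p$ of a subtorus of $\mathsf A$, on an arbitrary quiver variety, is a zero-dimensional quiver variety for a covering quiver, see Section 2.3 of \cite{MO}. So Theorem \ref{zero} also applies to the spaces of fixed quasimaps passing through $p$.
\end{Note}

\section{Proof of Theorem \ref{refl}}
\subsection{}
We start with a general statement. In this subsection $B=[U/H]$, where $U$ is a smooth quasi-projective variety of pure dimension and $H$ is a general linear group. All stacks carry an action of $\C^\times_q$ and all maps are equivariant. We use $q$ and $\kappa$ as independent characters. A subscript $U$ denotes base change to $U$.

Let $Y\to B$ be representable, with $Y$ smooth of pure dimension. The relative tangent complex $T_{Y/B}$ lies in degrees $0$ and $1$. Define derived stacks
$$
T^*B=\Spec_B\Sym(\kappa^{-1}T_B),\qquad\Lambda(Y/B)=\Spec_Y\Sym(\kappa^{-1}T_{Y/B}[1]).
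$$
The connecting map $T_B|_Y\to T_{Y/B}[1]$ gives $p:\Lambda(Y/B)\to T^*B$. We put
$$
\cG(Y/B)=Rp_*(\omega_{Y/B})\otimes\kappa^{\dim(Y/B)/2},\qquad\omega_{Y/B}=(\det T_{Y/B})^{-1},
$$
where $\omega_{Y/B}$ is pulled back to $\Lambda(Y/B)$. Directly from the definitions,
\begin{equation}\label{kun}
\cG(Y\times\A^{(e)}/B)=\cG(Y/B)\otimes F_e .
\end{equation}
We use base change and the projection formula for quasi-compact schematic maps of derived stacks, see Chapter 3 of \cite{GR}.

\begin{Proposition}\label{hodge}
Let $S\to B$ be smooth and representable, with $S_U$ quasi-projective of pure dimension. Let $Y_0,\dots,Y_l$ be smooth stacks, projective over $S$ with equivariant relatively ample line bundles, of pure dimensions $n_0,\dots,n_l$ relative to $B$. Suppose that
$$
[Y_{0,U}]=\sum_{i=1}^l\,[Y_{i,U}\times\A^{c_i}]
$$
in the Grothendieck group of varieties over $S_U$. Then, in the equivariant derived category of $T^*B$,
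$$
\cG(Y_0/B)\cong\bigoplus_{i=1}^l\cG(Y_i/B)\otimes\st^{\,n_i+2c_i-n_0}.
$$
\end{Proposition}

The proof uses the following known results. Let $f:Z\to U$ be a projective map of smooth varieties, and let $\Q^H_Z$ be the constant Hodge module complex. We use right $\mathcal D$-modules, and we give $\gr^F_i$ the weight $\kappa^{-i}$.
\begin{enumerate}
\item[(a)] (Theorem 5.3.1 of \cite{S1}.) The $j$th cohomology of $f_*\Q^H_Z$ is a polarizable Hodge module of weight $j$. The filtered direct image is strict, so $\gr^F$ commutes with taking cohomology. The Chern class of a relatively ample line bundle satisfies hard Lefschetz on $f_*\Q_Z^H[\dim Z]$.
\item[(b)] (\cite{S1,S2}.) Polarizable Hodge modules of a given weight form a semisimple category. The rule $[g:Z\to U]\mapsto[g_!\Q^H_Z]$, for arbitrary $Z$, defines a homomorphism from the Grothendieck group of varieties over $U$ to that of mixed Hodge modules.
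\item[(c)] (Laumon's formula \cite{La1}, see also \cite{PS}.) The associated graded of $f_*\Q^H_Z[\dim Z]$ is the direct image under $f$ of the Koszul complex $\Omega_Z^{\dim Z+\bullet}\otimes f^*\Sym T_U$. In our notation,
\begin{equation}\label{lau}
\gr^Ff_*\Q^H_Z=\cG(Z/U)\otimes\st^{\dim Z-\dim U}\otimes\omega_U\,\kappa^{\dim U}[-\dim U].
\end{equation}
Under $\gr^F$, the twist $(-1)[-2]$ becomes $\st^2$.
\item[(d)] (Deligne's criterion \cite{De,VdB}.) Let $M$ be a bounded object of a triangulated category with a $t$-structure and a $t$-exact autoequivalence $\langle1\rangle$. If $\eta:M\to M\langle1\rangle[2]$ induces isomorphisms $\eta^j:H^{-j}M\to H^jM\langle j\rangle$ for all $j\geq0$, then $M\cong\bigoplus_jH^jM[-j]$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{hodge}]
\emph{Step 1: reduction to $S=B$.} The complex $T_{Y/B}[1]$ is the pushout of $T_{Y/S}[1]\leftarrow T_S\to T_B$. Therefore
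$$
\Lambda(Y/B)=\Lambda(Y/S)\times_{T^*S}(S\times_BT^*B).
$$
By base change, $\cG(Y/B)$ is obtained from $\cG(Y/S)$ by a functor that does not depend on $Y$: pull back to $S\times_BT^*B$, tensor with $\omega_{S/B}\kappa^{\dim(S/B)/2}$, and push forward to $T^*B$. So we may assume that $S=B$.

The stack $T^*B$ is the quotient by $H$ of the derived zero fiber of the moment map on $T^*U$. Pull $\cG(Y/B)$ back to this fiber and push it forward to $T^*U$. The result is $\cG(Y_U/U)$. This operation is $t$-exact and conservative. On the heart of the standard $t$-structure it is fully faithful, as a functor to equivariant sheaves on $T^*U$.

\emph{Step 2: the cohomology sheaves agree.} Let $f_i:Y_{i,U}\to U$ be the projections. By (b), the complexes
$$
f_{0*}\Q^H\qquad\text{and}\qquad\bigoplus_{i\geq1}f_{i*}\Q^H(-c_i)[-2c_i]
$$
have the same class. By (a), the $j$th cohomology of each is pure of weight $j$. So the class of this cohomology is, up to the sign $(-1)^j$, the weight $j$ part of the total class. By semisimplicity the two complexes have isomorphic cohomology modules in each degree.

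The underlying $\mathcal D$-modules are strongly equivariant for the connected group $H\times\C^\times_q$. An isomorphism between them commutes with the Lie algebra of this group, so it is equivariant. Now apply $\gr^F$, strictness and (\ref{lau}). By Step 1, the two sides of the proposition have equivariantly isomorphic cohomology sheaves on $T^*B$.

\emph{Step 3: splitting.} It remains to show that each $\cG(Y/B)$, for $Y=Y_i$, is the sum of its shifted cohomology sheaves. This must hold on the derived stack $T^*B$, and not only on $T^*U$.

Let $L$ be an equivariant relatively ample line bundle on $Y$. Regard $\O_Y$ as a module over $\Sym(\kappa^{-1}T_Y)$ by the zero section. The triangle
$$
\kappa^{-1}T_Y\to\Sym/\Sym^{\geq2}\to\O_Y
$$
and the Atiyah class $T_Y\to\O_Y[1]$ of $L$ give a morphism of modules
$$
\O_Y\to\kappa^{-1}T_Y[1]\to\kappa^{-1}\O_Y[2].
$$
We have $\O_{\Lambda(Y/B)}=\O_Y\otimes_{\Sym(\kappa^{-1}T_Y)}\Sym(\kappa^{-1}T_B|_Y)$. So this morphism induces an equivariant map on $T^*B$
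$$
\eta:\cG(Y/B)\to\cG(Y/B)\otimes\kappa^{-1}[2].
$$
Since the Atiyah class is functorial, the operation of Step 1 takes $\eta$ to the map defined in the same way for $Y_U\to U$. On the Koszul complex in (c), that map is, up to sign, the cup product with $c_1(L)\in H^1(Y_U,\Omega^1)$. This is the associated graded of the Lefschetz operator. By (a), $\eta$ satisfies hard Lefschetz, and (d) gives the splitting.
\end{proof}

\subsection{}
Fix integers $r,r'\geq0$ with $r+r'=n$, and an integer $\delta$. Let $\cB$ be the smooth stack of pairs $(\cE,\cF)$, where $\cE$ is a vector bundle on $\PP^1$ of rank $n$ and degree $\delta$, and $\cF\subset\cE|_D$ is a subbundle of rank $r$. For an integer $c$ we define two stacks over $\cB$.
\begin{itemize}
\item $Y_c$ parametrizes maps of bundles $a:\cV\to\cE$ which are injective at $\infty$, with $\cV$ of rank $r$ and degree $c$. We set $\cF=\operatorname{im}a|_D$.
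\item $Y'_c$ parametrizes maps of bundles $b':\cE\to\cV'$ which are surjective at $\infty$, with $\cV'$ of rank $r'$ and degree $\delta-c$. We set $\cF=\ker b'|_D$.
\end{itemize}
The deformations of $a$ are governed by the complex of sheaves $\End\cV\oplus\End\cE\to\Hom(\cV,\cE)$. Its cokernel is torsion, so there are no obstructions and $Y_c$ is smooth. The same holds for $Y'_c$. Put
$$
\cP=[\End\cV\to\Hom(\cV,\cE)],\qquad\cP'=[\End\cV'\to\Hom(\cE,\cV')],
$$
in degrees $-1$ and $0$. Near $\infty$ these are vector bundles, and both restrict on $D$ to $\Hom(\cF,\cE|_D/\cF)$. The latter is the relative tangent space of $\cB$ over the stack of bundles. Hence
\begin{equation}\label{tan}
T_{Y_c/\cB}=R\Gamma(\cP(-D)),\qquad T_{Y'_c/\cB}=R\Gamma(\cP'(-D)).
\end{equation}
Both complexes have rank $r\delta-nc-rr'$.

We write $\O(j)$ for $\O(j\cdot[0])$. Fix $N$, and let $B\subset\cB$ be the open substack on which $\cE(N)$ is globally generated. Choosing a basis of $H^0(\cE(N))$ presents $B$ as $[U/H]$, as in Section 4.1. We keep the names $Y_c$ and $Y_c'$ for the restrictions to $B$.

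\begin{Proposition}\label{quot}
If $m=r-r'\geq0$, then
$$
\cG(Y_c/B)\cong\bigoplus_{e\in\N^m}\cG(Y'_{c+|e|}/B)\otimes\bigotimes_{j=1}^mF_{e_j}\st^{(2j-m-1)e_j},
$$
where $|e|=\sum_j e_j$. If $m=r'-r\geq0$, the same formula holds with $Y$ and $Y'$ exchanged.
\end{Proposition}

\begin{proof}
We prove the first statement, since the argument is symmetric. The maps $Y_c\to B$ are not proper, because singular points can move to $\infty$. So we first construct a base $S$ that records these points.

Choose $l\geq 0$ such that $\bigwedge^r\cE(l-c)$ has no first cohomology over $B$. Let $S\to B$ parametrize lines in $H^0(\bigwedge^r\cE(l-c))$ spanned by a section which does not vanish at $\infty$. This is an open part of a projective bundle. The Pl\"ucker map $\det\cV\to\bigwedge^r\cE$, multiplied by the canonical section of $\O(l)$, defines $Y_c\to S$. A point of $Y'_{c+|e|}$ gives a map $\det\cE\otimes(\det\cV')^{-1}\to\bigwedge^r\cE$ in the same way. Multiplying it also by sections of $\O(e_j)$ with prescribed divisors in $\A^1$, we get maps
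$$
Y'_{c+|e|}\times\prod_j\A^{(e_j)}\to S .
$$
All these maps are projective. Indeed, the Pl\"ucker map to the projective bundle is defined on the whole relative Quot scheme of $\cE$. The stack $Y_c$ is the closed part of the preimage of $S$ on which $\operatorname{im}a|_D=\cF$. For the other maps, use the Quot scheme of $\cE^*$ times $\prod_j\Sym^{e_j}\PP^1$. Grothendieck's embeddings of the Quot schemes supply equivariant relatively ample line bundles.

Next we compare classes in the Grothendieck group over $S_U$, omitting the subscript $U$. Let $Y^\circ_c\subset Y_c$ be the locus of subbundles $\cV^\circ\subset\cE$. It is empty for large $c$. By saturation, a point of $Y_c$ is a point $\cV^\circ$ of some $Y^\circ_{c+j}$ together with a submodule of colength $j$ in $\cV^\circ|_{\A^1}$. Likewise, a point of $Y'_c$ is a point of some $Y^\circ_{c+j}$ together with a submodule of colength $j$ in $(\cE/\cV^\circ)^*|_{\A^1}$. In both cases the Pl\"ucker section is that of $\cV^\circ$ multiplied by the determinant of the inclusion.

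Projective modules over a polynomial ring in one variable over a field are free. By Noetherian induction, we can stratify $Y^\circ_{c+j}$ so that $\cV^\circ$ and $\cE/\cV^\circ$ are trivial on the product of each stratum with $\A^1$. Now use the Hermite normal form. A submodule of finite colength in $\C[x]^r$ is spanned by the columns of a unique lower triangular matrix with monic diagonal entries $g_0,\dots,g_{r-1}$, in which the $i$ entries to the left of $g_i$ have degree less than $e_i=\deg g_i$. Its determinant is $\prod g_i$. We obtain
\begin{align*}
[Y_c]&=\sum_{e\in\N^{r}}\Big[Y^\circ_{c+|e|}\times\prod_{i=0}^{r-1}\big(\A^{(e_i)}\times\A^{ie_i}\big)\Big],\\
[Y'_c]&=\sum_{e\in\N^{r'}}\Big[Y^\circ_{c+|e|}\times\prod_{i=0}^{r'-1}\big(\A^{(e_i)}\times\A^{ie_i}\big)\Big].
\end{align*}
These identities come from morphisms that are bijective on points. On the right sides, the map to $S$ depends only on $\cV^\circ$ and on the sum of the divisors. So we may substitute the second identity, for all values of $c$, into the first:
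$$
[Y_c]=\sum_{e\in\N^m}\Big[Y'_{c+|e|}\times\prod_{j=1}^m\big(\A^{(e_j)}\times\A^{(r'+j-1)e_j}\big)\Big].
$$
Apply Proposition \ref{hodge} and (\ref{kun}). The dimension of $Y'_{c+|e|}\times\prod_j\A^{(e_j)}$ is $\dim Y_c-(n-1)|e|$. As $n=2r'+m$, the exponent of $\st$ is
$$
-(n-1)|e|+2\sum_j(r'+j-1)e_j=\sum_j(2j-m-1)e_j .\qedhere
$$
\end{proof}

\subsection{}
We now describe the stacks $\Lambda$ as spaces of maps. Let $\mathcal A\subset\End\cE$ be the sheaf of endomorphisms preserving $\cF$, so that $T_{\cB}=R\Gamma(\mathcal A)[1]$. The trace pairing identifies $\mathcal A^*(-D)$ with the sheaf of endomorphisms whose restriction to $D$ kills $\cF$ and has image in $\cF$. By Serre duality and (\ref{K}), $T^*\cB$ is the derived stack of triples $(\cE,\cF,\phi)$ with
$$
\phi\in\hbar^{-1}R\Gamma(\mathcal A^*(-D)).
$$
In the same way, by (\ref{tan}), the fiber of $\Lambda(Y_c/\cB)\to Y_c$ is $\hbar^{-1}R\Gamma(\cP^*)$, where
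$$
\cP^*=[\Hom(\cE,\cV)\to\End\cV],\qquad b\mapsto ba .
$$
So $\Lambda(Y_c/\cB)$ is the derived stack of pairs
$$
a:\cV\to\cE,\qquad b:\cE\to\hbar^{-1}\cV,\qquad ba=0,
$$
with $a$ injective at $\infty$. The map $p$ is Serre dual to $\mathcal A\to\cP(-D)$, $\xi\mapsto\xi a$. Hence it is given by $\phi=ab$, after a change of the sign of $b$ if necessary.

Similarly, put $\cV'=\hbar^{-1}\cV'_k$. Then $\Lambda(Y'_c/\cB)$ is the derived stack of pairs $a':\cV'_k\to\cE$ and $b':\cE\to\hbar^{-1}\cV_k'$ with $b'a'=0$ and $b'$ surjective at $\infty$. The map $p$ is given by $\phi=a'b'$.

\subsection{Conclusion of the proof}
Denote by $X_-$ the one of $X,X'$ whose stability parameter at $k$ is negative, and by $X_+$ the other one. Let $r$ and $r'$ be their dimensions at $k$.

Let $\mathfrak Z$ be the derived quotient stack of the following data: the spaces $V_i$ for $i\neq k$, the arrows that do not meet $k$, and $\phi\in\hbar^{-1}\End E$. We impose the moment map equations at the vertices $i\neq k$, with $ab$ replaced by $\phi$. The pair $(E,\phi)$ gives a map $\mathfrak Z\to[\mathfrak{gl}_n/GL_n]$, and
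\begin{equation}\label{fib}
\fX=\mathfrak Z\times_{[\mathfrak{gl}_n/GL_n]}\big[\{ba=0\}/GL(V_k)\times GL_n\big].
\end{equation}
The same formula holds for $\fX'$, with the same $\mathfrak Z$.

Fix the degrees $d_i$ for $i\ne k$. They determine $\delta=\deg\cE$. Consider the derived stack of maps $\PP^1\to\mathfrak Z$ of these degrees, together with a lift of $(\cE,\phi)$ to $T^*\cB$. Its value at $\infty$ is a point of $\mathfrak Z$ and a subspace $F\subset E$ with $\phi\in\hbar^{-1}\Hom(E/F,F)$. This is a point of the stack (\ref{open}). Let $R$ be the open part on which this point is stable. By Lemma \ref{maf}, the condition is the same for $X_-$ and $X_+$. We get equivariant maps
$$
X\xleftarrow{\ \ev\ }R\xrightarrow{\ \pi\ }T^*\cB .
$$
Mapping stacks commute with fiber products. So (\ref{fib}) and Section 4.3 give isomorphisms of derived stacks over $X$
\begin{equation}\label{qmR}
\qm^{\dd}(X_-)=R\times_{T^*\cB}\Lambda(Y_{c}/\cB),\qquad\qm^{s_k\dd}(X_+)=R\times_{T^*\cB}\Lambda(Y'_{c}/\cB),
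\end{equation}
where $c=d_k$. Here we used that the $k$th coordinate of $s_k\dd$ is $\delta-c$.

We next compare the line bundles. Orient all arrows at $k$ away from $k$ for $X_-$, and towards $k$ for $X_+$. The two polarizations become $\cP_0+\cP$ and $\cP_0+\cP'$, where $\cP_0$ is pulled back from $\mathfrak Z$. There is a triangle
$$
R\Gamma(\cP(-D))\to R\Gamma(\cP(-\infty))\to\cP(-\infty)|_\infty ,
$$
and likewise for $\cP'$. In both triangles the last term is the pullback of the same bundle on $\cB$, namely $\Hom(\cF,\cE|_D/\cF)\otimes\O(-\infty)|_\infty$. The descendant $\tau$ is also pulled back from $R$. By (\ref{Ovir}) and (\ref{tan}), there is therefore one vector bundle $\mathcal L$ on $R$ such that
$$
\vss\otimes\ev_0^*\tau=\mathcal L\otimes\omega_{Y/\cB}\otimes\kappa^{\dim(Y/\cB)/2}
$$
on all the spaces (\ref{qmR}), where $Y$ is $Y_c$ or $Y'_c$. Base change and the projection formula give
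\begin{equation}\label{fin}
\begin{aligned}
\cH^{(\tau)}_{\dd}(X_-)&=R\ev_*\big(\mathcal L\otimes\pi^*\cG(Y_c/\cB)\big),\\
\cH^{(\tau)}_{s_k\dd}(X_+)&=R\ev_*\big(\mathcal L\otimes\pi^*\cG(Y'_c/\cB)\big).
\end{aligned}
\end{equation}

In a fixed degree, Theorem \ref{refl} involves finitely many nonempty quasimap spaces, each of finite type. For large $N$ they all lie over $B$. So in (\ref{fin}) we may replace $\cB$ by $B$ and $R$ by its part over $B$. Now substitute Proposition \ref{quot}. The factors $F_{e_j}$ come out of the direct image by the K\"unneth formula for the quasimap spaces.

If $\epsilon=-1$, then $X=X_-$, and replacing $c$ by $c+|e|$ raises $d_k$ by $|e|$. If $\epsilon=1$, then $X=X_+$, its degree at $k$ is $\delta-c$, and the same replacement lowers it by $|e|$. In both cases, for every degree $\dd$ of $X$,
$$
\cH^{(\tau)}_{\dd}(X)\cong\bigoplus_{e\in\N^m}\cH^{(\tau)}_{s_k(\dd-\epsilon|e|\alpha_k)}(X')\otimes\bigotimes_{j=1}^mF_{e_j}\st^{(2j-m-1)e_j}.
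$$
This is the statement of Theorem \ref{refl}. \qed

\section{Zero-dimensional varieties}
\subsection{}
We first take characters in Theorem \ref{zero}. Orient the framing arrows towards the $V_i$, as in \cite{DS2}, and put
$$
\sigma_i=\sw_i-\sv_i+\sum_{j\to i}\sv_j,\qquad\widehat z_i=(\hbar/q)^{\sigma_i}z_i,\qquad y_{\beta,j}=(\hbar/q)^{j-1}\,\widehat z^{\,\beta}.
$$

\begin{Corollary}\label{char}
For a zero-dimensional Nakajima variety and any generic $\theta$,
$$
{\bf V}(z)=\prod_{\substack{\beta\in\Phi_I(\nu)\\ \theta\cdot\beta>0}}\prod_{j=1}^{m_\beta}\frac{\varphi(\hbar y_{\beta,j})}{\varphi(y_{\beta,j})}\ \prod_{\substack{\beta\in\Phi_I(\nu)\\ \theta\cdot\beta<0}}\prod_{j=1}^{m_\beta}\frac{\varphi(q/y_{\beta,j})}{\varphi(q/\hbar y_{\beta,j})}.
$$
\end{Corollary}
\begin{proof}
The degree of $f^*T^{1/2}$ is $h(\dd)=(2\sigma-\nu)\cdot\dd$. So in (\ref{V}) the marker $\sz^\beta$ is replaced by $(-\kappa^{1/2})^{-m_\beta}\widehat z^{\,\beta}$. In (\ref{chF}) we then have $y=\kappa^{j-m_\beta}\widehat z^{\,\beta}$ if $\epsilon_\beta=1$, and $y=\kappa^j\widehat z^{\,-\beta}$ if $\epsilon_\beta=-1$. In the first case replace $j$ by $m_\beta+1-j$.
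\end{proof}

For positive $\theta$ this is the formula conjectured in \cite{DKL}, written in the normalization of \cite{DS2}. Under $y\mapsto qy$, the two kinds of factors are multiplied by $\frac{1-y}{1-\hbar y}$ and by $\hbar\frac{1-y}{1-\hbar y}$. So the vertex functions of all chambers satisfy the same $q$-difference equations, up to constant factors.

\subsection{}
Let $X=X_\lambda$. The quiver is a long enough segment of $A_\infty$, the framing is $\sw_i=\delta_{i,0}$, and $\sv_i$ is the number of boxes of content $i$. Put $\gamma_i=\sv_{i-1}-\sv_i+1$ for $i\leq0$ and $\gamma_i=\sv_{i-1}-\sv_i$ for $i>0$. This is the sequence of zeros and ones which records the boundary of $\lambda$, and $\nu_i=\gamma_i-\gamma_{i+1}$. Hence
$$
\nu\cdot(\alpha_i+\dots+\alpha_j)=\gamma_i-\gamma_{j+1}.
$$
This is negative exactly when $\{i,\dots,j\}$ is the set of contents of a hook. So $\Phi_I(\nu)$ consists of one root $\beta_\square$ for each box, and all $m_\beta$ equal one. The monomials $\widehat z^{\,\beta_\square}$ are the weights $z_\square$ of the mirror $T^*\C^{|\lambda|}$ in \cite{DS2}. In particular, Corollary \ref{char} proves the formula for arbitrary stability conditions that was derived in Section 5 of \cite{DS2} from Conjecture 1 of that paper. Theorem \ref{zero} gives more.

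\begin{Corollary}
For $X_\lambda$ with the positive stability condition, put $e=-\nu\cdot\dd$. Then
$$
H^i(\qm^{\dd},\vss)\cong\bigoplus_{\sum e_\square\beta_\square=\dd}\Gamma\Big(\prod_{\square\in\lambda}\A^{(e_\square)},\,\Omega^{e+i}\Big)\otimes\kappa^{i+e/2}.
$$
In particular, this group vanishes unless $-e\leq i\leq0$.
\end{Corollary}
\begin{proof}
Since $\nu\cdot\beta_\square=-1$, each summand has $\sum e_\square=e$. Now expand Theorem \ref{zero}.
\end{proof}

Next let $\tau$ be any representation of $GL(V_i)$, where $\sv_i>0$. Let $\rho\subset\lambda$ be the smallest rectangular partition containing all boxes of content $i$.

\begin{Corollary}
For any generic $\theta$ there is an element $s$ of the Weyl group such that
$$
\cH^{(\tau)}(X_\lambda)\cong s^{-1}\cH^{(\tau)}(X_\rho)\otimes\bigotimes_{\square\in\lambda\setminus\rho}\sF\big(\sz^{\epsilon_{\beta_\square}\beta_\square}\big),
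$$
where $X_\rho$ has the stability condition $s\theta$.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{dom} with $J=I\setminus\{i\}$. Each reflection removes a corner box of content other than $i$, and the process stops at $\rho$. The hook of a box avoids the content $i$ if and only if the box lies outside $\rho$.
\end{proof}

This explains geometrically why only the boxes of $\rho$ occur in the formula for the capped vertex in Corollary 1 of \cite{DS2}.

\subsection{}
When some $m_\beta$ exceeds one, classes can cancel in the vertex function. Take one vertex with $\sv=\sw=2$ and $\theta>0$, so that $\cH(X)=\sF(\st^{-1}\sz)\otimes\sF(\st\sz)$. In degree one, the nonzero cohomology groups are
$$
H^{-2}=\kappa^{-1}\C[x],\qquad H^{-1}=\C[x]\,dx,\qquad H^0=\C[x],\qquad H^1=\kappa\,\C[x]\,dx .
$$
The groups $H^{-1}$ and $H^0$ are infinite-dimensional, but together they contribute only $1$ to the Euler characteristic.

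\end{document}
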